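# A short proof of the Hare–Sidorov lower bound for Garsia's entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hare and Sidorov proved, by a large computation, that Garsia's entropy satisfies $H_\beta>0.81$ for every Pisot number $\beta\in(1,2)$. We prove in about a page, without a computer, that $H_\beta>0.82$ for every real $\beta\in(1,2)$. We bound the entropy lost per digit by a convex function of $\log\beta$. It then suffices to check $\beta=\sqrt2$ and $\beta=2$, where the Bernoulli convolution is explicit.

## 1. Introduction

Let $\varepsilon,\varepsilon_1,\varepsilon_2,\dots$ be independent fair signs $\pm1$. For $\beta>1$ put

$$
S_n=S_n(\beta)=\sum_{k=1}^n\varepsilon_k\beta^{-k},\qquad
X_\beta=\sum_{k=1}^\infty\varepsilon_k\beta^{-k},\qquad
H_\beta=\lim_{n\to\infty}\frac{H(S_n)}{n\log\beta}.
$$

Here $H$ is Shannon entropy, logarithms are natural, and the limit exists by subadditivity. The law $\mu_\beta$ of $X_\beta$ is the *Bernoulli convolution*, and $H_\beta$ is *Garsia's entropy*. Using digits $0,1$ instead of $\pm1$ changes $S_n$ by an affine bijection, so it gives the same $H_\beta$.

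### Previous results

Garsia [G] proved that $H_\beta<1$ for Pisot $\beta\in(1,2)$. The following uniform lower bounds are known. The last two are stated for $\dim\mu_\beta$, which is at most $H_\beta$.

| Authors | Bound | Parameters in $(1,2)$ | Method |
|---|---|---|---|
| Hare–Sidorov [HS1] | $0.81$ | Pisot | overlap counts, over 300,000 tests |
| Hare–Sidorov [HS2] | $0.82$ | all | overlap counts for words of length up to 18 |
| Kleptsyn–Pollicott–Vytnova [KPV] | $0.96399$ | all | numerical test functions on about 10,000 parameter intervals |
| Feng–Feng [FF] | $0.98040856$ | all | numerical conditional entropies on small parameter intervals |

All four proofs are computer-assisted. Without computation, [HS2] obtains $H_\beta>1/2$. The analytic method of Breuillard and Varjú [BV] gives, for Pisot $\beta$, a constant that they estimate as $0.44$. I know of no earlier proof of the bound $0.81$ that can be checked by hand.

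### What is new

We give such a proof of the following statement, which contains the main theorem of [HS1] and the entropy bound of [HS2].

**Theorem.** *For every $\beta\in(1,2)$ we have $H_\beta>0.82$. In particular, $H_\beta>0.81$ for every Pisot number $\beta\in(1,2)$.*

The contribution is the proof; the constant is weaker than those of [KPV] and [FF]. The new idea is to use convexity in $\log\beta$ in place of a fine subdivision of the parameter range. No number theory, ergodic theory or dimension theory is used.

Besides the basic rules for Shannon entropy, we need only *Gibbs' inequality*: if $A$ and $Y$ take finitely many values, and $q_y$ is a positive probability vector for each $y$, then

$$H(A\mid Y)\le-\mathbb E\log q_Y(A).$$

Section 2 contains the whole proof. Section 3 is optional. It shows that checking one more parameter raises the constant to $0.88$.

### Credit for the ingredients

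The conditional entropy in Step 1 is a finite version of the one in Feng and Hu's dimension formula [FH], on which [FF] is based. Bounding a conditional entropy by guessing the conditional law is standard in information theory; see [JM] and [KK] for related uses. The monotonicity in Step 2 is the classical contraction principle for random signs. The description of $\mu_{\sqrt2}$ in Step 3 goes back to Wintner [W]. Step 4 is the case $k=2$ of [HS2, Proposition 2.1], where it is credited to Varjú. Each of these steps is proved below.

## 2. Proof of the theorem

Fix $\lambda>0$, which will be $10/3$ in the end, and define

$$
\ell(y)=\log(1+e^{-\lambda y}),\qquad D(\beta)=\mathbb E\,\ell(1+X_\beta).
$$

The function $\ell$ is convex and satisfies $e^{-\ell(y)}+e^{-\ell(-y)}=1$. Since $S_n\to X_\beta$ boundedly, we have $\mathbb E\,\ell(1+S_n)\to D(\beta)$.

### Step 1. The entropy lost per digit is at most $D(\beta)$

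Let $Y=\varepsilon+S_n$, which has the same law as $\beta S_{n+1}$. The pairs $(\varepsilon,S_n)$ and $(\varepsilon,Y)$ determine each other, so

$$
\log2+H(S_n)=H(\varepsilon,Y)=H(S_{n+1})+H(\varepsilon\mid Y).
$$

Gibbs' inequality with $q_y(\pm1)=e^{-\ell(\pm y)}$, together with the symmetry of $S_n$, gives

$$
H(\varepsilon\mid Y)\le\mathbb E\,\ell(\varepsilon Y)=\mathbb E\,\ell(1+S_n).
$$

Hence $H(S_{n+1})-H(S_n)\ge\log2-\mathbb E\,\ell(1+S_n)$. Averaging over $n$ and passing to the limit yields

$$
H_\beta\log\beta\ \ge\ \log2-D(\beta).\tag{1}
$$

### Step 2. $D(\beta)$ is a convex function of $\log\beta$

The function

$$
F(c_1,\dots,c_n)=\mathbb E\,\ell(1+c_1\varepsilon_1+\dots+c_n\varepsilon_n)
$$

is convex on $\mathbb R^n$ and even in each variable. It is therefore nondecreasing in each variable on $[0,\infty)^n$. Each $\beta^{-k}=e^{-k\log\beta}$ is a positive convex function of $\log\beta$. So the composition

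$$F(\beta^{-1},\dots,\beta^{-n})=\mathbb E\,\ell(1+S_n)$$

is convex in $\log\beta$, and so is its limit $D(\beta)$.

### Step 3. The endpoints $\beta=2$ and $\beta=\sqrt2$

Let $U,U'$ be uniform on $[-1,1]$, independent of each other and of $\varepsilon$. By binary expansion, $X_2$ has the law of $U$. Separating even and odd indices shows that $X_{\sqrt2}$ has the law of $U+\sqrt2\,U'$.

Write $\ell(y)=\lambda y^-+g(y)$, where $y^-=\max(-y,0)$ and $g(y)=\log(1+e^{-\lambda|y|})$. Expanding the logarithm gives

$$
\int_{\mathbb R}g=\frac2\lambda\sum_{j\ge1}\frac{(-1)^{j-1}}{j^2}=\frac{\pi^2}{6\lambda}.
$$

Since $\varepsilon+U$ is uniform on $[-2,2]$, the variable $\varepsilon+X_\beta$ has density at most $1/4$ at both endpoints. As $g$ is even and $X_\beta$ is symmetric, in both cases

$$
\mathbb E\,g(1+X_\beta)=\mathbb E\,g(\varepsilon+X_\beta)\le\frac{\pi^2}{24\lambda}.
$$

Next, $(1+X_2)^-=0$. The variable $1+X_{\sqrt2}$ is distributed as a sum of independent uniform variables on $[0,2]$ and $[-\sqrt2,\sqrt2]$. Its density at $-t$, for $0\le t\le\sqrt2$, is $(\sqrt2-t)/(4\sqrt2)$. Thus

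$$
\mathbb E\,(1+X_{\sqrt2})^-=\int_0^{\sqrt2}\frac{t(\sqrt2-t)}{4\sqrt2}\,dt=\frac1{12}.
$$

We have shown that

$$
D(2)\le\frac{\pi^2}{24\lambda},\qquad
D(\sqrt2)\le\frac\lambda{12}+\frac{\pi^2}{24\lambda}.\tag{2}
$$

Now take $\lambda=10/3$. Using $\pi^2<9.9$ and $\log2>0.69$, we get

$$
D(2)\le\frac{\pi^2}{80}<0.124<0.18\log2,\qquad
D(\sqrt2)\le\frac5{18}+\frac{\pi^2}{80}<0.402<0.59\log2.
$$

These inequalities say that

$$D(\beta)+0.82\log\beta<\log2$$

at $\beta=2$ and at $\beta=\sqrt2$. By Step 2, the same holds throughout $[\sqrt2,2]$. By (1), $H_\beta>0.82$ on this interval.

### Step 4. Parameters below $\sqrt2$

Conditioning on the signs with odd index gives $H(S_{2n}(\beta))\ge H(S_n(\beta^2))$. Dividing by $2n\log\beta=n\log\beta^2$ and letting $n\to\infty$, we get $H_\beta\ge H_{\beta^2}$. Repeated squaring takes any $\beta\in(1,\sqrt2)$ into $[\sqrt2,2)$. This proves the theorem. $\blacksquare$

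## 3. Optional refinements

Hare and Sidorov [HS1] also give better bounds on certain ranges, notably $0.87$ for Pisot $\beta<1.7$ and $0.9$ for $\beta$ near $2$. The same method recovers both of these. Note that (1), (2) and Step 2 hold for every $\lambda>0$.

**Proposition.**

(a) *For $\sqrt2\le\beta<2$,*
$$H_\beta\log\beta\ge\log2-\frac\pi6\sqrt{1-\log_2\beta}.$$
*In particular, $H_\beta>0.9$ for $1.98\le\beta<2$.*

(b) *For every $\beta\in(1,2)$ we have $H_\beta>0.88$.*

**Proof of (a).** Put $u=1-\log_2\beta$, so that $\log\beta=2u\log\sqrt2+(1-2u)\log2$. Step 2 and (2) give

$$D(\beta)\le\frac{\lambda u}{6}+\frac{\pi^2}{24\lambda}.$$

Take $\lambda=\pi/(2\sqrt u)$ and apply (1). If $\beta\ge1.98$, then $u\le1/(99\log2)<1/64$, so $H_\beta\log\beta\ge\log2-\pi/48>0.9\log2$. $\blacksquare$

**Proof of (b).** We estimate $D$ at the additional point $\beta=5/3$. Let $V$ be uniform on $[-3/2,3/2]$ and independent of the signs. We claim that

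$$
\mathbb E f(X_{5/3})\le\mathbb E f(V)\quad\text{for every convex }f:\mathbb R\to\mathbb R.\tag{3}
$$

The variable $W=\frac35(\varepsilon+V)$ has an even density that is supported on $[-3/2,3/2]$ and nonincreasing in $|x|$. So $|W|$ is stochastically smaller than $|V|$. The even part of a convex $f$ is nondecreasing on $[0,\infty)$, and hence $\mathbb Ef(W)\le\mathbb Ef(V)$.

We now show by induction that $\mathbb Ef(S_n)\le\mathbb Ef(V)$ for all convex $f$. For $S_0=0$ this is Jensen's inequality. The induction step is

$$
\mathbb Ef(S_{n+1})=\mathbb Ef\bigl(\tfrac35(\varepsilon+S_n)\bigr)\le\mathbb Ef(W)\le\mathbb Ef(V).
$$

Letting $n\to\infty$ proves (3).

Keep the first two digits of $X_{5/3}$ and apply (3) to the tail. This gives

$$
D(5/3)\le\mathbb E\,\ell(1+0.6\,\varepsilon_1+0.36\,\varepsilon_2+0.36\,V).
$$

The right side is the mean of the averages of $\ell$ over four intervals of length $1.08$:

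$$
[-0.5,\,0.58],\qquad[0.70,\,1.78],\qquad[0.22,\,1.30],\qquad[1.42,\,2.50].
$$

The first two are disjoint, and so are the last two. Since $\ell\ge0$, and $g$ is even and decreasing on $[0,\infty)$,

$$
\begin{aligned}
4.32\,D(5/3)&\le\int_{-0.5}^\infty\ell+\int_{0.22}^\infty\ell
=\frac\lambda8+\int_{\mathbb R}g+\int_{0.22}^{0.5}g\\
&\le\frac\lambda8+\frac{\pi^2}{6\lambda}+0.28\log(1+e^{-0.22\lambda}).
\end{aligned}
$$

For $\lambda=3$ this is less than $0.924+0.28\cdot0.42<1.05$. For $\lambda=5$ it is less than $0.954+0.28/3<1.05$. Using (2), $\log2>0.693$ and $\log(5/3)<0.511$, we obtain

$$
\begin{aligned}
D(\sqrt2)&<0.388<\log2-0.88\log\sqrt2 &&(\lambda=3),\\
D(5/3)&<0.2431<\log2-0.88\log(5/3) &&(\lambda=3\text{ or }5),\\
D(2)&<0.083<\log2-0.88\log2 &&(\lambda=5).
\end{aligned}
$$

Apply Step 2 and (1) with $\lambda=3$ on $[\sqrt2,5/3]$, and with $\lambda=5$ on $[5/3,2]$. This gives $H_\beta>0.88$ on $[\sqrt2,2]$. Step 4 extends the bound to all of $(1,2)$. $\blacksquare$
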